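\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\co}{\mathfrak{co}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic morphisms and twistorial maps in all dimensions]
{A twistorial characterisation of harmonic morphisms between Weyl spaces in all dimensions}
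\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize We associate to any Weyl space a canonical, integrable, twistorial structure, built from the $2$-jets of its submanifolds of codimension two. For all $m\geq n\geq2$, a submersion between Weyl spaces of dimensions $m$ and $n$ is a harmonic morphism if and only if it is twistorial with respect to these structures. The characterisation due to Loubeau and Pantilie is for $(m,n)=(4,3)$ and uses a nonintegrable structure which depends on the map. Our twistor lift involves the second derivatives of the map. We prove that first derivatives suffice precisely when $m=n$ or $(m,n)\in\{(3,2),(4,2)\}$. If the structure may depend on the differential of the map, they suffice precisely when $m-n\leq1$ or $(m,n)=(4,2)$.}
\end{quote}

\section*{Introduction}

Eells and Salamon \cite{ES} showed that a conformal map from a Riemann surface into an oriented Riemannian four-manifold is harmonic exactly when its twistor lift is holomorphic. One would like a similar criterion for harmonic morphisms, that is, for the maps which preserve Laplace's equation (see \cite{BW}).

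Loubeau and Pantilie \cite{LP2}, following \cite{Raw} and \cite{PW}, introduced the notions of almost twistorial structure and twistorial map needed to state this problem for smooth Weyl spaces. For submersions $\phi:M^m\to N^n$, the problem is solved in \cite{LP1} when $(m,n)$ is $(2,2)$ or $(3,2)$. The main result of \cite{LP2}, Theorem 6.4(i), solves it when $(m,n)=(4,3)$. There, the structure on $M$ is nonintegrable, and it depends on $\phi$.

In higher dimensions, twistor methods have given sufficient conditions and constructions for harmonic maps and morphisms; see \cite{Pan1}, \cite{Sim}, \cite{Pan2}, \cite{DLP}. The harmonic morphisms so obtained are special: for example, they are $(1,1)$-geodesic or have geodesic fibres. We know of no twistorial characterisation of all harmonic morphisms in these dimensions.

In this paper, we remove the restriction on the dimensions, the dependence on the map, and the nonintegrability. Let $J_M$ be the manifold of $2$-jets of co-oriented submanifolds of codimension two of $M$. We show that a Weyl structure on $M$ determines a CR-structure on $J_M\times\C$. Any submersion acts on these jets by taking preimages, and we prove that \emph{for all $m\geq n\geq2$, a submersion is a harmonic morphism if and only if it is twistorial with respect to this lift} (Theorem \ref{thm:main}). The same holds after compactifying the fibres of $J_M\times\C$ to projective manifolds.

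Several known ideas enter the construction. Our CR-structure lies over LeBrun's CR-structure on the bundle of null directions (\cite{LeB1}, \cite{LeB2}; see \cite[Example 3.4]{LP2}). It is defined by the Riccati and transport equations of geometrical optics, and Lagrangian Grassmannians are the usual means of continuing these through caustics (see \cite{GS}). The role of codimension two goes back to Baird and Eells \cite{BE}. Recently, Riedler \cite{Rie} proved that a horizontally conformal submersion between Riemannian manifolds is harmonic if and only if it pulls back minimal submanifolds of codimension two to minimal submanifolds. Our condition on the factor $\C$ is an infinitesimal version of that property.

The lift in \cite{LP2} depends only on $\dif\phi$, whilst ours depends on the $2$-jet of $\phi$. We show that \emph{this cannot be avoided, unless $m=n$ or $(m,n)$ is $(3,2)$ or $(4,2)$} (Theorem \ref{thm:order}(i)). In particular, the dependence on $\phi$ in the theorem of Loubeau and Pantilie is necessary for a lift of order one. We also find the exact range of the characterisations of their type, in which the structure may depend on $\dif\phi$: \emph{they exist if and only if $m-n\leq1$ or $(m,n)=(4,2)$} (Theorem \ref{thm:order}(ii)).

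As in \cite{LP2}, twistoriality always refers to a specified lift. Critical points are treated only by density (Corollary \ref{cor:crit} and Remark \ref{rem:main}), and one-dimensional codomains are not considered.

Section 1 fixes the definitions. The twistorial structure is constructed in Section 2, and the characterisation is proved in Section 3. Section 4 deals with the lifts of order one.

\section{Harmonic morphisms and twistorial maps}

Manifolds and maps are smooth. A \emph{Weyl space} $(M^m,c,D)$, $m\geq2$, is a conformal manifold with a torsion-free connection preserving $c$. We calculate with a representative $g$ of $c$, extended complex-bilinearly. Its Levi-Civita connection is $\nabla$, and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The \emph{Lee form} $\omega$ is defined by
$$D_XY=\nabla_XY+\omega(X)Y+\omega(Y)X-g(X,Y)\,\omega^\sharp .$$
For a complex-valued function $f$ we put
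\begin{equation}\label{e:lap}
\Delta f=\trace_g(D\dif f)=\trace_g(\nabla\dif f)+(m-2)\,\omega(\grad f).
\end{equation}

A map $\phi:M\to N$ between Weyl spaces, with representatives $g$ and $h$, is a \emph{harmonic morphism} if it pulls back local solutions of $\Delta f=0$ to solutions. By \cite{LP1} (see \cite[Theorem 1.3]{LP2}), this holds if and only if $\phi$ is both
\begin{itemize}
\item \emph{harmonic}: $\trace_g(D\dif\phi)=0$, and
\item \emph{horizontally weakly conformal}: $\dif\phi\circ\dif\phi^*=\lambda^2\,\mathrm{Id}$, for some function $\lambda^2\geq0$.
\end{itemize}
For submersions, the word `weakly' is dropped. If the second condition holds then the chain rule gives
\begin{equation}\label{e:chain}
\begin{split}
\dif\phi\bigl(\grad(f\circ\phi)\bigr)&=\lambda^2\grad f,\\
\Delta(f\circ\phi)&=\lambda^2\Delta f+\dif f\bigl(\trace_g(D\dif\phi)\bigr).
\end{split}
\end{equation}

A \emph{complex distribution} on a manifold $P$ is a complex subbundle $\F\subseteq T^\C P$ such that $\F\cap\overline\F$ has constant rank. It is \emph{integrable} if its sections are closed under the bracket. It is a \emph{CR-structure} if, further, $\F\cap\overline\F=0$. A map is \emph{holomorphic} if its differential maps the given complex distributions one into the other.

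\begin{defn}[{\cite[Definitions 3.1, 4.1]{LP2}}]
(i) An \emph{almost twistorial structure} on $M$ is a quadruple $(P,M,\pi,\F)$, where $\pi:P\to M$ is a locally trivial fibre space and $\F$ is a complex distribution on $P$ whose vertical part is the bundle $(\ker\dif\pi)^{0,1}$ of an almost complex structure on the fibres. If $\F$ is integrable then we have a \emph{twistorial structure}.

(ii) Let $M$ and $N$ be endowed with almost twistorial structures. A \emph{lift} of $\phi:M\to N$ is a map $\Phi:P_\phi\to P_N$ covering $\phi$, where $P_\phi\subseteq P_M$ is a locally trivial fibre subspace. We say that $\phi$ is \emph{twistorial with respect to $\Phi$} if $\F^\phi=\F^M\cap T^\C P_\phi$ defines an almost twistorial structure, $\dif\pi(\F^\phi_p)=\dif\pi(\F^M_p)$ for all $p\in P_\phi$, and $\Phi:(P_\phi,\F^\phi)\to(P_N,\F^N)$ is holomorphic.
\end{defn}

\begin{lem}\label{lem:crit}
The map $\phi$ is twistorial with respect to $\Phi$ if and only if the following two assertions hold:

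{\rm (a)} The fibres of $P_\phi$ are almost complex submanifolds of the fibres of $P_M$, and $\Phi$ is holomorphic on each of them.

{\rm (b)} For any $p\in P_\phi$, each vector of $\dif\pi(\F^M_p)$ is the projection of some $\xi\in\F^M_p$ which is tangent to $P_\phi$ and satisfies $\dif\Phi(\xi)\in\F^N$.
\end{lem}
\begin{proof}
The conditions are clearly necessary. If they hold then $\F^\phi$ has constant rank and is mapped into $\F^N$. It remains to see that $\F^\phi\cap\overline{\F^\phi}$ has constant rank. The normal space of $P_\phi$ at $p$ is the normal space of its fibre, so it is a complex vector space. By (b), the normal component of a real vector of $\F^M_p$ is of type $(0,1)$; being real, it is zero. Thus $\F^\phi\cap\overline{\F^\phi}$ is the restriction of $\F^M\cap\overline{\F^M}$ to $P_\phi$.
\end{proof}

\section{The twistorial structure of a Weyl space}

Let $(M^m,c,D)$ be a Weyl space. Denote by $\pi:J_M\to M$ the bundle of $2$-jets of co-oriented submanifolds of codimension two. (If $m=2$, this is the orientation covering.) As a smooth bundle, it depends only on the manifold $M$.

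Let $p=j^2_x\Sigma\in J_M$ and let $(e_1,e_2)$ be a positive orthonormal basis of the normal plane of $\Sigma$ at $x$. The null line $\ell_p=\C(e_1+\mathrm{i}e_2)$ determines this oriented plane. For nonzero $Z\in\ell_p$, the space
$$W_Z=Z^\perp/\C Z$$
is identified with $T_x^\C\Sigma$. If $B$ is the second fundamental form of $\Sigma$, we define a self-adjoint endomorphism $\sigma$ of $W_Z$ by $g(\sigma X,Y)=-g(B(X,Y),Z)$. As $B$ is real, it is determined by $\sigma$, and every $\sigma$ occurs.

Thus, $J_M$ is the quotient of the bundle of all such pairs $(Z,\sigma)$ by the action $(Z,\sigma)\mapsto(aZ,a\sigma)$ of $\C^*$. We write $p=[Z,\sigma]$. This makes the fibres of $J_M$ complex manifolds. If $g$ is replaced by $e^{2\chi}g$ then the same jet is represented by
\begin{equation}\label{e:change}
e^{-2\chi}\bigl(Z,\ \sigma+\dif\chi(Z)\,\mathrm{Id}\bigr).
\end{equation}
Hence, the complex structures of the fibres depend only on $c$.

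We write $O(r)$ for a quantity which vanishes at $x$ together with its derivatives of order less than $r$.

\begin{defn}
A complex-valued function $f$, defined near $x$, is \emph{eikonal at $x$} if $\dif f_x\neq0$ and $g(\dif f,\dif f)=O(3)$.
\end{defn}

This notion depends only on $c$. Such an $f$ is a submersion to $\C$ near $x$, so its co-oriented level sets define a local section $s_f$ of $J_M$. Put $Z=\grad f$ and $H=\nabla\grad f$. Then
\begin{equation}\label{e:HZ}
HZ=\tfrac12\grad\bigl(g(\dif f,\dif f)\bigr)=O(2).
\end{equation}
So, at $x$, the self-adjoint endomorphism $H$ kills $Z$, takes values in $Z^\perp$, and induces an endomorphism $\sigma$ of $W_Z$. We have $s_f(x)=[Z,\sigma]$, and we say that $f$ \emph{represents} $(Z,\sigma)$.

Let $R_Z$ be the endomorphism of $W_Z$ induced by $X\mapsto R(X,Z)Z$. On the bundle of pairs $(Z,\sigma)$, let $Z^h$ be the horizontal lift of $Z$ with respect to $\nabla$. Let $(0,\dot\sigma)$ be the vertical vector of type $(1,0)$ which keeps $Z$ fixed and moves $\sigma$ with velocity $\dot\sigma$.

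\begin{lem}\label{lem:ric}
{\rm (i)} Any pair $(Z,\sigma)$ over $x$ is represented by a function which is eikonal at $x$.

{\rm (ii)} For any such function $f$, we have
$$\Delta f(x)=\trace\sigma+(m-2)\,\omega(Z)$$
and, modulo $(\ker\dif\pi)^{0,1}$, the vector $\dif s_f(Z)$ is the projection to $J_M$ of
\begin{equation}\label{e:ric}
Z^h-\bigl(0,\ \sigma^2+R_Z\bigr).
\end{equation}
\end{lem}
\begin{proof}
(i) Choose a self-adjoint $H$ which kills $Z$ and induces $\sigma$. Choose $f$ with $\grad f=Z$ and $\nabla\grad f=H$ at $x$. Then $g(\dif f,\dif f)=O(2)$. In coordinates centred at $x$, adding to $f$ a homogeneous cubic $q$ changes $g(\dif f,\dif f)$ by $2\sum Z^i\partial_iq+O(3)$. Differentiation along a nonzero constant vector maps the cubic forms onto the quadratic forms. So the quadratic term can be removed.

(ii) At $x$ we have $\trace H=\trace\sigma$, and the first formula follows from \eqref{e:lap}.

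As $g(\dif f,\dif\bar f)>0$, there is a smooth function $b=O(3)$ such that $Z_1=\grad f+b\grad\bar f$ is null near $x$. It spans the null line of $s_f$. Let $H_1$ be the symmetric form which has $Z_1$ in its kernel and agrees with $\nabla\dif f+b\,\nabla\dif\bar f$ on the span of $\overline{Z_1}$ and the tangent spaces of the level sets of $f$. Then $s_f=[Z_1,\sigma_1]$, where $\sigma_1$ is induced by $H_1$. By \eqref{e:HZ},
$$(Z_1,H_1)=(\grad f,\nabla\dif f)+O(2).$$
The passage from $(Z_1,H_1)$ to $[Z_1,\sigma_1]$ is a map of associated bundles which is holomorphic on the fibres. Therefore, modulo vertical vectors of type $(0,1)$, $\dif s_f(Z)$ is the image of $Z^h+(\nabla_ZZ,\nabla_ZH)$.

At $x$, we have $\nabla_ZZ=HZ=0$. Also, differentiating \eqref{e:HZ} and using the Ricci identity,
$$(\nabla_XH)Z+H^2X=0,\qquad(\nabla_XH)Z-(\nabla_ZH)X=R(X,Z)Z.$$
Hence $\nabla_ZH=-H^2-R(\cdot,Z)Z$, which induces $-\sigma^2-R_Z$ on $W_Z$.
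\end{proof}

\begin{defn}\label{defn:tau}
Let $P_M=J_M\times\C$, with coordinate $w$ on the second factor; its projection to $M$ is also denoted by $\pi$. Let $p\in J_M$ and let $f$ be eikonal at $x=\pi(p)$, with $s_f(x)=p$. We define
\begin{align*}
\Cc^M_p&=\C\,\dif s_f(\grad f)\oplus(\ker\dif\pi)^{0,1}\subseteq T_p^\C J_M,\\
\F^M_{(p,w)}&=\C\,\Xi_f\oplus(\ker\dif\pi)^{0,1}\subseteq T_{(p,w)}^\C P_M,
\end{align*}
where
$$\Xi_f=\dif s_f(\grad f)+w\,\Delta f(x)\,\frac{\partial}{\partial w}.$$
We put $\tau^0_M=(J_M,M,\pi,\Cc^M)$ and $\tau_M=(P_M,M,\pi,\F^M)$.
\end{defn}

\begin{prop}\label{prop:CR}
The distributions $\Cc^M$ and $\F^M$ are well-defined CR-structures, so that $\tau^0_M$ and $\tau_M$ are twistorial structures. The first depends only on $c$, and the second only on $(c,D)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:ric}, the class of $\Xi_f$ modulo $(\ker\dif\pi)^{0,1}$ depends only on $(Z,\sigma,w)$. It is multiplied by $a$ when $f$ is replaced by $af$, $a\in\C^*$. So $\F^M$ does not depend on $f$. Replacing $g$ by $e^{2\chi}g$ multiplies both $\grad f$ and $\Delta f$ by $e^{-2\chi}$. So $\F^M$ does not depend on $g$.

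Trivialise $P_M$ locally by an orthonormal frame. Let $z^j$ be local holomorphic coordinates on the typical fibre, and choose the representative $(Z,\sigma)$ holomorphically. In this trivialisation, $Z^h$ is $Z$ minus the infinitesimal action of an element of $\so(m,\C)$ which is linear in $Z$. The group ${\rm O}(m,\C)$ acts holomorphically on the typical fibre. Hence, by Lemma \ref{lem:ric}, $\F^M$ is spanned by the $\partial/\partial\bar z^j$ and one vector field
$$\sum a^i(x,z)\frac{\partial}{\partial x^i}+\sum b^j(x,z)\frac{\partial}{\partial z^j}$$
whose coefficients are smooth, and holomorphic in $z$. These vector fields commute. Finally, $\dif\pi(\F^M_{(p,w)})=\ell_p$ and $\ell_p\cap\overline{\ell_p}=0$, so $\F^M\cap\overline{\F^M}=0$. The proof for $\Cc^M$ is the same.
\end{proof}

Next, we compactify the fibres. Endow $W_Z\oplus W_Z$ with the symplectic form $g(u_1,v_2)-g(v_1,u_2)$. Let $\widehat J_M$ be the bundle of pairs $(Z,\Lambda)$, with $\Lambda\subseteq W_Z\oplus W_Z$ Lagrangian, modulo the action of $\C^*$ given by $Z\mapsto aZ$ and $(u,v)\mapsto(u,av)$. Identifying $\sigma$ with its graph makes $J_M$ a dense open subset of $\widehat J_M$.

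Let $K$ be the line bundle $\mathrm{Hom}(\det W_Z,\det\Lambda)$ over $\widehat J_M$. The first projection $\Lambda\to W_Z$ induces a function $w:K\to\C$. Over $J_M$ this function trivialises $K$, so $K|_{J_M}=P_M$. We put
$$\widehat P_M=\mathbb{P}(K\oplus\C).$$
Each fibre of $\widehat P_M\to M$ is a bundle of projective lines over a bundle of Lagrangian Grassmannians over a quadric. These bundles come from algebraic vector bundles, so the fibres are projective manifolds.

\begin{prop}\label{prop:compact}
The distribution $\F^M$ extends to a CR-structure on $\widehat P_M$. This gives a twistorial structure $\widehat\tau_M$, with compact fibres, which depends only on $(c,D)$.
\end{prop}
\begin{proof}
The endomorphism $(u,v)\mapsto(v,-R_Zu)$ of $W_Z\oplus W_Z$ is infinitesimally symplectic. It therefore induces holomorphic vector fields on the Lagrangian Grassmannian, on $K$ (acting trivially on $\det W_Z$) and on $\mathbb{P}(K\oplus\C)$. On the graph $v=\sigma u$, the equations $\dot u=v$, $\dot v=-R_Zu$ give
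$$\dot\sigma=-\sigma^2-R_Z,\qquad\dot w=w\trace\sigma.$$
Add to this vector field $Z^h$ and $(m-2)\,\omega(Z)$ times the Euler field of $K$. Both are defined on the compactification. By Lemma \ref{lem:ric}, the sum extends $\Xi_f$, modulo $(\ker\dif\pi)^{0,1}$. It projects to $Z\neq0$ and its coefficients are holomorphic on the fibres. So the proof of Proposition \ref{prop:CR} applies.

The change of representative \eqref{e:change} is induced by
$$(u,v)\mapsto\bigl(u,\ e^{-2\chi}(v+\dif\chi(Z)u)\bigr).$$
This preserves the Lagrangian subspaces and the first projection, so it extends to $\widehat P_M$. It preserves the CR-structure, by continuity.
\end{proof}

\section{Harmonic morphisms between Weyl spaces of any dimensions}

Let $\phi:M^m\to N^n$ be a submersion, $n\geq2$. The preimage of a co-oriented submanifold of codimension two is again such a submanifold. So we have a bundle map
$$\phi^\#:\phi^*J_N\to J_M,\qquad\bigl(x,\ j^2_{\phi(x)}\Sigma\bigr)\mapsto j^2_x\bigl(\phi^{-1}(\Sigma)\bigr).$$
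In coordinates in which $\phi$ is a linear projection, one sees that $\phi^\#$ is an embedding onto a locally trivial fibre subspace $J_\phi$. Taking the product with the identity of $\C$, we obtain an embedding of $\phi^*P_N$ onto $P_\phi=J_\phi\times\C\subseteq P_M$.

The projections $J_\phi\to J_N$ and $P_\phi\to P_N$ are lifts of $\phi$. We denote both by $\Phi$ and call them the \emph{prolongations} of $\phi$. Their definition uses no geometric structure on $M$ or $N$.

\begin{thm}\label{thm:main}
Let $\phi:(M^m,c_M,D^M)\to(N^n,c_N,D^N)$ be a submersion between Weyl spaces, $m\geq n\geq2$.

{\rm (i)} The following assertions are equivalent:

\quad{\rm (i1)} $\phi$ is horizontally conformal.

\quad{\rm (i2)} $\phi:(M,\tau^0_M)\to(N,\tau^0_N)$ is twistorial with respect to its prolongation.

{\rm (ii)} The following assertions are equivalent:

\quad{\rm (ii1)} $\phi$ is a harmonic morphism.

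\quad{\rm (ii2)} $\phi:(M,\tau_M)\to(N,\tau_N)$ is twistorial with respect to its prolongation.

\quad{\rm (ii3)} $\phi^\#$ extends to an embedding of $\phi^*\widehat P_N$ into $\widehat P_M$, and $\phi:(M,\widehat\tau_M)\to(N,\widehat\tau_N)$ is twistorial with respect to the resulting lift.
\end{thm}
\begin{proof}
Let $x\in M$, $y=\phi(x)$ and $A=\dif\phi_x$. Let $q\in J_N$ be a jet at $y$, with normal plane $\Pi$, and let $p=\phi^\#(x,q)$.

Suppose that (i2) or (ii2) holds. Then $A\ell_p\subseteq\ell_q$. The normal plane of $p$ is $A^*\Pi$, so $\ell_p=\C A^*\zeta$ for some $\zeta\in\Pi^\C$. The nonzero vector $AA^*\zeta$ spans $\ell_q$, and
$$h(AA^*\zeta,\zeta)=g(A^*\zeta,A^*\zeta)=0.$$
Hence $\zeta\in\Pi^\C\cap\ell_q^\perp=\ell_q$. As $q$ is arbitrary, $A^*$ maps null vectors to null vectors. Thus, $\phi$ is horizontally conformal.

From now on, assume that $\phi$ is horizontally conformal. Let $f$ be eikonal at $y$, representing $(Z',\sigma')$, with $q=[Z',\sigma']$. Put $\tilde f=f\circ\phi$. As $g(\dif\tilde f,\dif\tilde f)=\lambda^2\,h(\dif f,\dif f)\circ\phi$, the function $\tilde f$ is eikonal at $x$. Its level sets are the preimages of those of $f$. So $s_{\tilde f}$ is a section of $J_\phi$ through $p$, and
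\begin{equation}\label{e:sections}
\Phi\circ s_{\tilde f}=s_f\circ\phi.
\end{equation}

Let $Z=A^*Z'$. The map $A$ induces a surjection $W_Z\to W_{Z'}$, with kernel $(\ker A)^\C$, whose adjoint is induced by $A^*$. By the chain rule, $\tilde f$ represents
\begin{equation}\label{e:lift}
\bigl(Z,\ A^*\sigma'A+\beta\bigr),
\end{equation}
where the self-adjoint endomorphism $\beta$ of $W_Z$ is given by $g(\beta X,Y)=h(\nabla\dif\phi(X,Y),Z')$. This is holomorphic in $(Z',\sigma')$. So $\phi^\#$ is a holomorphic embedding on each fibre, and condition (a) of Lemma \ref{lem:crit} holds for both prolongations.

The vector $\dif s_{\tilde f}(Z)$ spans $\Cc^M_p$ modulo $(\ker\dif\pi)^{0,1}$, and it is tangent to $J_\phi$. By \eqref{e:sections} and \eqref{e:chain}, $\dif\Phi$ maps it to $\lambda^2\,\dif s_f(Z')\in\Cc^N_q$. So condition (b) holds for $\tau^0$, and (i) is proved.

Similarly, $\Xi_{\tilde f}$ is tangent to $P_\phi$ and, by \eqref{e:chain},
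\begin{equation}\label{e:defect}
\dif\Phi(\Xi_{\tilde f})=\lambda^2\,\Xi_f+w\,h\bigl(Z',\trace_g(D\dif\phi)\bigr)\frac{\partial}{\partial w}.
\end{equation}
The last term is vertical and of type $(1,0)$, so it belongs to $\F^N$ only if it vanishes. As the null vectors $Z'$ span $T^\C_yN$, assertion (ii2) holds if and only if $\phi$ is harmonic. This proves that (ii1)$\iff$(ii2).

By restriction, (ii3) implies (ii2). For the converse, associate to a Lagrangian $\Lambda'\subseteq W_{Z'}\oplus W_{Z'}$ the space
$$\Lambda=\bigl\{(u,\ A^*v'+\beta u)\ :\ u\in W_Z,\ (Au,v')\in\Lambda'\bigr\}.$$
It is isotropic, of dimension $(m-n)+(n-2)$, and hence Lagrangian. If $\Lambda'$ is the graph of $\sigma'$ then we recover \eqref{e:lift}. The exact sequences
\begin{gather*}
0\to(\ker A)^\C\to\Lambda\to\Lambda'\to0,\\
0\to(\ker A)^\C\to W_Z\to W_{Z'}\to0
\end{gather*}
are compatible with the first projections. So they give an isomorphism between the lines $K$ over $\Lambda'$ and $\Lambda$ which preserves $w$.

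Thus, $\phi^\#$ extends to an embedding of $\phi^*\widehat P_N$ into $\widehat P_M$ which is holomorphic on the fibres. Its image is a locally trivial fibre subspace, as the fibres are compact. Condition (b) of Lemma \ref{lem:crit} is closed and, if (ii2) holds, it is satisfied on the dense subset $P_\phi$. The proof is complete.
\end{proof}

\begin{cor}\label{cor:crit}
A map $\phi:M^m\to N^n$ between Weyl spaces, $n\geq2$, is a harmonic morphism if and only if there is a dense open subset of $M$ on each component of which $\phi$ is either constant, or a submersion which is twistorial for $\tau_M$ and $\tau_N$ with respect to its prolongation.
\end{cor}
\begin{proof}
If $\phi$ is a harmonic morphism, it is a submersion wherever $\dif\phi\neq0$. We take the union of this set with the interior of its complement. Conversely, by Theorem \ref{thm:main}, the tensors $\trace_g(D\dif\phi)$ and $\dif\phi\circ\dif\phi^*-\frac1n|\dif\phi|^2\,\mathrm{Id}$ vanish on a dense set. Hence they vanish everywhere.
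\end{proof}

\begin{rem}\label{rem:main}
1) In general, the prolongation does not extend over the critical points, even to $\widehat P_M$. For the harmonic morphism $\C^2\to\C$, $(z_1,z_2)\mapsto z_1z_2$, the normal planes of the fibres have no limit at the origin.

2) If $m\geq3$ then $\tau_M$ determines $(c,D)$. Indeed, if the identity map is a harmonic morphism between two Weyl structures then the conformal structures agree and, by \eqref{e:lap}, so do the Lee forms.

3) If $n=2$ then $J_\phi$ consists of the $2$-jets of the fibres of $\phi$. For horizontally conformal $\phi$, relation \eqref{e:defect} then reduces to the theorem of Baird and Eells \cite{BE}: $\phi$ is harmonic if and only if its fibres are minimal.
\end{rem}

\section{Twistorial maps with lifts of order one}

In this section, the Weyl spaces are oriented and $G_m=(0,\infty)\times{\rm SO}(m)$ is the structural group of the bundle of positive conformal frames.

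\begin{defn}\label{defn:order}
1) An almost twistorial structure, defined on all Weyl spaces of dimension $m$, is \emph{natural} if it arises as follows. The bundle $P_M$ is associated to a $G_m$-manifold $F$. A frame and the connection $D$ identify the tangent spaces of $P_M$ with $\R^m\oplus T_pF$, $p\in F$. The distribution is given by subspaces
$$\F_{p,\rho}\subseteq\C^m\oplus T_p^\C F,$$
each inducing a complex structure on $T_pF$, which depend smoothly and equivariantly on $(p,\rho)$. Here $\rho$ is the vector of components of the curvature of $D$ and of finitely many of its covariant derivatives.

2) Let $F$ and $F'$ be the typical fibres of such structures in dimensions $m$ and $n$. A \emph{lift of order one} assigns to each linear surjection $A:\R^m\to\R^n$ a submanifold $F_A\subseteq F$ and a map $\Phi_A:F_A\to F'$, such that
$$F_{bAa^{-1}}=aF_A,\qquad\Phi_{bAa^{-1}}(ap)=b\,\Phi_A(p)\qquad(a\in G_m,\ b\in G_n).$$
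The $F_A$ are required to form a locally trivial fibre subspace over the space of surjections, on which $\Phi_A(p)$ is smooth. Taking $A=\dif\phi$ gives a lift of any submersion $\phi$.

3) More generally, the structure on the domain is \emph{adapted} if $\F_{p,\rho}$ may also depend, smoothly and equivariantly, on $A=\dif\phi$. It need then be defined only on an open subbundle containing $P_\phi$.

4) These data are a \emph{characterisation of order one} if, for all Weyl spaces of dimensions $m$ and $n$, the twistorial submersions are exactly the submersive harmonic morphisms.
\end{defn}

The structures of Atiyah--Hitchin--Singer, Eells--Salamon, Hitchin and LeBrun, as recalled in \cite[Section 3]{LP2}, are natural. So are those of Section 2, as one sees from Lemma \ref{lem:ric} by choosing $g$ such that $\omega$ and the symmetric part of $\nabla\omega$ vanish at the given point. Theorem 6.4(i) of \cite{LP2} gives a characterisation of order one, for $(m,n)=(4,3)$, with an adapted structure.

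\begin{thm}\label{thm:order}
Let $m\geq n\geq2$.

{\rm (i)} There is a characterisation of order one by natural structures if and only if $m=n$ or $(m,n)\in\{(3,2),(4,2)\}$.

{\rm (ii)} There is a characterisation of order one with an adapted structure on the domain if and only if $m-n\leq1$ or $(m,n)=(4,2)$.
\end{thm}

We need some preparation. Let $k=m-n$, let $A_0:\R^n\oplus\R^k\to\R^n$ be the projection, and let $\langle\cdot,\cdot\rangle$ be the standard bilinear product. If $k=1$ then $e$ denotes the unit vector of $\R^k$. The tangent space at $A_0$ to its orbit under $G_m\times G_n$ is
$$\Tc=\bigl\{\dot A\in\mathrm{Hom}(\R^m,\R^n)\ :\ \dot A|_{\R^n}\in\co(n)\bigr\}.$$
Let $\Sc$ be the space of symmetric bilinear maps $S:\R^m\times\R^m\to\R^n$ such that $\iota_YS=S(Y,\cdot)\in\Tc$ for all $Y$. Let $\Sc_0\subseteq\Sc$ be the subspace on which the trace vanishes. On $\R^n\times\R^n$, any $S\in\Sc$ is equal to
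$$S^\alpha(X,X')=\langle\alpha,X\rangle X'+\langle\alpha,X'\rangle X-\langle X,X'\rangle\alpha$$
for some $\alpha\in\R^n$. Indeed, let $\langle\alpha,X\rangle$ be the scalar part of $S(X,\cdot)|_{\R^n}$. Then $S-S^\alpha$ is symmetric in one pair of indices and skew in another, so it is zero. Note that $\trace S^\alpha=(2-n)\alpha$.

Call $Y\in\C^m$ \emph{characteristic} if $\iota_Y\Sc_0^\C\neq\iota_Y\Sc^\C$.

\begin{lem}\label{lem:alg}
{\rm (i)} If $k\geq3$, or if $k=2$ and $n\geq3$, there are no characteristic vectors.

{\rm (ii)} If $k=1$, any characteristic vector is a multiple of some $e+X$, with $X\in\C^n$ and $\langle X,X\rangle=\pm(n-2)$.

{\rm (iii)} If $(m,n)=(4,3)$ and $Y=e+X$ is null then $\iota_Y\Sc_0^\C$ contains every $\dot A\in\Tc^\C$ such that $\dot A(e-X)\in\C X$.
\end{lem}
\begin{proof}
Write $Y=X+U$, with $X\in\C^n$ and $U\in\C^k$. It is not characteristic if every vector of $\C^n$ is the trace of some $S\in\Sc^\C$ with $\iota_YS=0$.

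If $k\geq3$, or if $k\geq1$ and $U=0$, there is a vector $V\in\C^k$ orthogonal to $U$ with $\langle V,V\rangle=1$. We then take $S=V^\flat\otimes V^\flat\otimes\alpha$.

If $k=2$ and $U\neq0$, choose a null covector $\eta$ on $\C^k$ with $\eta(U)=1$, and put $L=A_0-\eta\otimes X$. Then $S=S^\alpha(L\,\cdot,L\,\cdot)$ belongs to $\Sc^\C$, satisfies $\iota_YS=0$, and has trace $(2-n)\alpha$. This proves (i).

Let $k=1$ and $Y=e+X$. For any $\dot A\in\Tc^\C$ and $\alpha\in\C^n$ there is a unique $S\in\Sc^\C$ which extends $S^\alpha$ and satisfies $\iota_YS=\dot A$. It is given by
$$S(e,\cdot)|_{\C^n}=\dot A|_{\C^n}-S^\alpha(X,\cdot),\qquad S(e,e)=\dot Ae-S(e,X).$$
As $\dot A(e-X)=S(e,e)-S^\alpha(X,X)$, we get
$$\trace S=\dot A(e-X)+2\langle\alpha,X\rangle X-\bigl(\langle X,X\rangle+n-2\bigr)\alpha.$$
The linear map of $\alpha$ on the right is invertible unless $\langle X,X\rangle=\pm(n-2)$, which gives (ii). If $n=3$ and $\langle X,X\rangle=-1$ then its image is $\C X$, which gives (iii).
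\end{proof}

\begin{lem}\label{lem:real}
Let $m\geq3$ and $S\in\Sc_0$. There is a Weyl structure near $0\in\R^m$, for which the standard frame at $0$ is conformal, and a harmonic morphism $\phi$ from it to Euclidean $\R^n$, such that $\dif\phi_0=A_0$ and $(D\dif\phi)_0=S$.
\end{lem}
\begin{proof}
Let $\phi(x)=A_0x+\frac12S(x,x)$. As $S\in\Sc$, for the Euclidean metrics we have $\dif\phi\circ\dif\phi^*=\mu\,\mathrm{Id}+O(2)$, where $\mu=\frac1n|\dif\phi|^2$. On the orthogonal complement of $\ker\dif\phi$, replace the Euclidean metric by $\mu^{-1}\phi^*\langle\cdot,\cdot\rangle$. The new metric $g$ is Euclidean up to $O(2)$, and it makes $\phi$ horizontally conformal. Also, $\nabla\dif\phi=S$ at $0$.

For the Weyl connection with Lee form $\omega$ we have
$$\trace_g(D\dif\phi)=\trace_g(\nabla\dif\phi)+(m-2)\,\dif\phi(\omega^\sharp).$$
Choose $\omega^\sharp$ orthogonal to $\ker\dif\phi$ so that this vanishes. Since $\trace S=0$, we have $\omega_0=0$. Hence $(D\dif\phi)_0=S$.
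\end{proof}

Next, we make Lemma \ref{lem:crit} explicit for a lift of order one. Write $F_0$ and $\Phi_0$ for $F_{A_0}$ and $\Phi_{A_0}$. Let $\Gamma\subseteq F\times F'$ be the graph of $\Phi_0$, and let $\Nc_p$ be its normal space at $(p,\Phi_0(p))$. Let
$$\nu_p:\Tc\to\Nc_p$$
give the normal velocity of the graph of $\Phi_A$ as $A$ moves away from $A_0$. By equivariance, for $a\in\co(m)$ and $b\in\co(n)$,
\begin{equation}\label{e:nu}
\nu_p(bA_0-A_0a)\ \text{ is the normal component of }\ \bigl(a\cdot p,\ b\cdot\Phi_0(p)\bigr).
\end{equation}

Let $\phi$ be a horizontally conformal submersion and let $x\in M$. Choose local conformal frames whose covariant derivatives vanish at $x$ and $\phi(x)$, and for which $\dif\phi_x=A_0$. Then $\dif\phi$ becomes a map into the orbit of $A_0$. Its derivative at $x$ is $Y\mapsto\iota_YS$, where $S=(D\dif\phi)_x$; in particular, $S\in\Sc$.

Let $E_p\subseteq\C^m$ and $E'_{p'}\subseteq\C^n$ be the projections of the two distributions. Over $x$, the conditions of Lemma \ref{lem:crit} are equivalent to the following:

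\smallskip
(A) $\Gamma$ is an almost complex submanifold of $F\times F'$, and $A_0E_p\subseteq E'_{\Phi_0(p)}$ for all $p\in F_0$.

(B) $\nu_p(\iota_YS)=\theta_p(Y)$ for all $p\in F_0$ and $Y\in E_p$.
\smallskip

Here $\Nc_p$ is a complex vector space, by (A), and $\nu_p$ is extended complex-linearly. To define $\theta_p(Y)$, choose $v$ and $v'$ such that $(Y,v)$ and $(A_0Y,v')$ belong to the two distributions. Then $\theta_p(Y)\in\Nc_p$ is the $(1,0)$-part of the normal component of $(v,v')$.

Indeed, $(Y,v,v')$ is tangent to the graph of $\Phi$ if and only if the normal component of $(v,v')$ is the complexified normal velocity along $\iota_YS$. As $(v,v')$ may be changed by any vector of type $(0,1)$, only the $(1,0)$-parts have to agree.

In the following three examples, each distribution is the sum of $(\ker\dif\pi)^{0,1}$ and the horizontal lift of $E$ or $E'$. So $\theta=0$. We identify the quadric of null lines in $\C^m$ with the space of oriented two-planes in $\R^m$, and denote it by $Q$.

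\begin{exm}[cf.\ \cite{Raw}, \cite{LP1}, \cite{Pan1}]\label{exm:1}
Let $m=n$ or $(m,n)=(3,2)$. In both dimensions take the quadric of null lines, with $E_\ell=\ell^\perp$. Let $F_A$ consist of the oriented planes $A^*\Pi$, and put $\Phi_A(A^*\Pi)=\Pi$. The orientations of $M$ and $N$ are not used here.

If $A\ell^\perp\subseteq(\ell')^\perp$ then $A^*\ell'=\ell$. So twistorial submersions are horizontally conformal. For a horizontally conformal submersion, (A) holds. If $Z\in\C^n$ spans $\ell$ then $\nu_\ell(\dot A)=0$ if and only if $\dot A^*Z\in\ell$. Thus (B) says that
$$\langle S(Y,Y'),Z\rangle=0\quad\text{for all null }Z\in\C^n\text{ and all }Y,Y'\in Z^\perp.$$
If $m=n$, this means $(n-2)\alpha=0$. If $(m,n)=(3,2)$, it means $S(e,e)=0$, because $\langle S(Y,Z),Z\rangle=0$ for all $Y$. In both cases, (B) is equivalent to $\trace S=0$.
\end{exm}

\begin{exm}\label{exm:2}
Let $(m,n)=(4,2)$. Let $F$ be the disjoint union of two copies of $Q$, with $E_\ell=\ell$ on the first and $E_\ell=\bar\ell$ on the second. Let $F'$ be a point, with $E'$ the null line of the oriented plane $\R^2$. Let $F_A$ consist of $(\ker A)^\perp$ in the first copy and $\ker A$ in the second, with the induced orientations.

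The inclusion $AE_p\subseteq E'$ is equivalent to horizontal conformality at the first point, and it is trivial at the second. At the first point, (B) follows from $\langle S(Z,\cdot),Z\rangle=0$. At the second point, let $U$ span the null line of $\ker A_0$. Then $\nu(\dot A)=-\dot AU$, so (B) says that $S(\overline U,U)=0$. As $n=2$, this is equivalent to $\trace S=0$.
\end{exm}

\begin{exm}\label{exm:3}
Let $m=n+1$, $n\geq3$, and put $\kappa=\mathrm{i}\sqrt{n-2}$. Let $F$ be the cone of nonzero null vectors of $\C^m$, on which $(r,\gamma)\in G_m$ acts by $r^\kappa\gamma$. Let $F'=\C$, on which $(r,\gamma)\in G_n$ acts by $r^\kappa$, and let $E'=\C^n$.

Given $A$, let $e_A$ be the positive unit vector of $\ker A$, and write $v\in F$ as $v=ue_A+X$, with $X\perp e_A$. Let $F_A$ be the open set on which $u\neq0$ and $X/u\notin\mathrm{i}\R^m$. On it, define
$$E_v=\C(ue_A-\kappa X),\qquad\Phi_A(v)=\left(\frac{\|AX\|}{\|X\|}\right)^{\!\kappa}u,$$
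where the norms are Hermitian. These data are equivariant, and $E_v\cap\overline{E_v}=0$.

As $\Phi_A/u$ has modulus one, $\Phi_A$ is holomorphic if and only if $\|AX\|/\|X\|$ is locally constant. So twistorial submersions are horizontally conformal, and for horizontally conformal submersions (A) holds.

For $\dot A\in\Tc$, let $\dot\lambda$ be the scalar part of $\dot A|_{\R^n}$. The velocity of $e_A$ is $-\dot Ae$, so
$$\nu_v(\dot A)=\kappa u\dot\lambda-\langle X,\dot Ae\rangle.$$
Take $\dot A=\iota_YS$, with $Y=ue-\kappa X$, and let $s$ be the scalar part of $S(e,\cdot)|_{\R^n}$. As $\langle X,X\rangle=-u^2$, we have
$$\dot\lambda=us-\kappa\langle\alpha,X\rangle,\qquad\langle X,\dot Ae\rangle=u\langle S(e,e),X\rangle+\kappa su^2.$$
Since $\kappa^2=2-n$, it follows that
$$\nu_v(\iota_YS)=-u\,\langle S(e,e)+\kappa^2\alpha,\,X\rangle=-u\,\langle\trace S,X\rangle.$$
Hence (B) is equivalent to $\trace S=0$.
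\end{exm}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Examples \ref{exm:1} and \ref{exm:2} prove the existence in (i). Together with Example \ref{exm:3}, they prove the existence in (ii).

Conversely, consider a characterisation of order one, possibly adapted, with $m>n$. From now on, $E_p$, $\theta_p$ and the complex structures are those which correspond to zero curvature.

\emph{Step 1: there is a characteristic vector.} The linear map $A_0$ is a harmonic morphism. So (A) holds and $\theta=0$.

Let $S\in\Sc_0$ and apply (B) at $0$ to the harmonic morphism of Lemma \ref{lem:real}, after multiplying the frames of the domain and codomain by $t>0$. This preserves $A_0$, replaces $S$ by $tS$, and makes $\rho=O(t^2)$. The distribution and the complex structure of $F$ therefore differ by $O(t^2)$ from those for zero curvature. In particular, any $Y\in E_p$ is within $O(t^2)$ of a vector to which (B) applies. We obtain $t\,\nu_p(\iota_YS)=O(t^2)$. Hence
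\begin{equation}\label{e:star}
\nu_p(\iota_YS)=0\qquad\text{for all }p\in F_0,\ Y\in E_p,\ S\in\Sc_0^\C.
\end{equation}

Let $\Omega$ be the open set of those $p\in F_0$ for which $\nu_p(\iota_YS)\neq0$ for some $Y\in E_p$ and $S\in\Sc$. If $\Omega$ were empty then, by (A) and (B), all the horizontally conformal submersions between Euclidean domains would be twistorial. But $x\mapsto A_0x/|x|^2$ is such a map, and it is not harmonic, as $m\geq3$. So $\Omega\neq\emptyset$.

By \eqref{e:star}, any $Y$ as above is characteristic. Lemma \ref{lem:alg}(i) now shows that $k=1$ or $(m,n)=(4,2)$. This completes the proof of (ii).

For (i), it remains to obtain a contradiction when $k=1$, $n\geq3$ and the structures are natural. In this case $E_{\gamma p}=\gamma E_p$ for all $\gamma\in{\rm SO}(m)$.

\emph{Step 2: reduction to $(m,n)=(4,3)$.} For $p\in\Omega$, the vectors $Y$ with $\nu_p(\iota_Y\Sc)\neq0$ are dense in $E_p$. By Lemma \ref{lem:alg}(ii), $E_p$ contains a vector $Y=e+X$, and $E_p$ lies in the cone
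$$C=\bigl\{ue+X\ :\ \langle X,X\rangle^2=(n-2)^2u^4\bigr\}.$$

Let $\nu'_p$ be the composition of $\nu_p$ with the complex-linear projection $\Nc_p\to T_pF/T_pF_0$. By \eqref{e:nu}, it vanishes on $\co(n)A_0$. For any $\alpha\in\R^n$, the tensor
$$S=S^\alpha(A_0\,\cdot,A_0\,\cdot)+(n-2)\,e^\flat\otimes e^\flat\otimes\alpha$$
belongs to $\Sc_0$, and $\iota_YS\equiv(n-2)\,e^\flat\otimes\alpha$ modulo $\co(n)^\C A_0$. So \eqref{e:star} shows that $\nu'_p$ vanishes on the whole of $\Tc$. By \eqref{e:nu}, the fundamental vector fields of $G_m$ are tangent to $F_0$ at every point of $\Omega$.

Fix $p_0\in\Omega$ and $Y_0=e+X_0\in E_{p_0}$. For $\gamma\in{\rm SO}(m)$ near the identity we have $\gamma p_0\in\Omega$, and so $\gamma Y_0\in C$. By analyticity, $\gamma Y_0\in C$ for all $\gamma\in{\rm SO}(m,\C)$. The orbit of a non-null vector contains a nonzero multiple of $e$, which is not in $C$. Therefore $Y_0$ is null. Then $\langle X_0,X_0\rangle=-1$, and $Y_0\in C$ forces $n=3$.

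\emph{Step 3: the case $(m,n)=(4,3)$.} Let $\varepsilon(ue+X)=ue-X$. For $\gamma\in{\rm SO}(4)$ near the identity, $\gamma Y_0$ is a multiple of a null vector $e+X$. Suppose that $a\in\so(4)$ preserves the line $\C\,\varepsilon\gamma Y_0$. Then $A_0a(e-X)\in\C X$. By Lemma \ref{lem:alg}(iii), \eqref{e:star} and \eqref{e:nu},
\begin{equation}\label{e:kernel}
\dif\Phi_0(a\cdot\gamma p_0)=0.
\end{equation}

Write $\so(4)=\R^3\oplus\R^3$, with the cross product as bracket on each summand, so that $\so(3)$ is the diagonal and $\mathrm{Ad}\,\varepsilon$ interchanges the summands. The stabiliser of the null line $\C\gamma Y_0$ is a maximal torus. Its Lie algebra is spanned by $(\xi_+,0)$ and $(0,\xi_-)$, where $(\xi_+,\xi_-)$ is the image under $\mathrm{Ad}\,\gamma$ of a fixed pair of unit vectors. By \eqref{e:kernel}, the map $\psi(\gamma)=\Phi_0(\gamma p_0)$ is constant along the vector fields
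$$K_1=(\xi_-,0)\,\gamma,\qquad K_2=(0,\xi_+)\,\gamma.$$
We have
$$K_1\xi_-=0,\quad K_1\xi_+=\xi_-\times\xi_+,\quad K_2\xi_+=0,\quad K_2\xi_-=\xi_+\times\xi_-.$$
As the two summands commute, it follows that
$$[K_1,K_2]=(\xi_-\times\xi_+,\ \xi_-\times\xi_+)\,\gamma,$$
and $\psi$ is constant along this vector field as well.

Now, $\psi$ is ${\rm SO}(3)$-equivariant. Hence $\xi_-\times\xi_+$ belongs to the isotropy algebra of $\psi(\gamma)$ in $\so(3)$. Along an integral curve of $K_1$ this algebra is constant, whilst $\xi_-\times\xi_+$ rotates about $\xi_-$. So, on the dense set where $\xi_-\times\xi_+\neq0$, the algebra contains two independent vectors, and therefore it is $\so(3)$. By continuity, $\so(3)$ fixes $\Phi_0(p_0)$.

By \eqref{e:nu}, $\nu_{p_0}(bA_0)=0$ for all $b\in\so(3,\C)$. The vectors $bA_0(e-X_0)=-bX_0$ fill $X_0^\perp$, which is a complement of $\C X_0$ in $\C^3$. So these $bA_0$, together with the maps $\dot A$ of Lemma \ref{lem:alg}(iii), span $\Tc^\C$. Thus $\nu_{p_0}=0$, which contradicts $p_0\in\Omega$.
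\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} P.~Baird, J.~Eells, A conservation law for harmonic maps, \emph{Geometry Symposium (Utrecht, 1980)}, Lecture Notes in Math.\ 894, Springer, 1981, 1--25.

\bibitem{BW} P.~Baird, J.~C.~Wood, \emph{Harmonic morphisms between Riemannian manifolds}, London Math.\ Soc.\ Monogr.\ (N.S.) 29, Oxford Univ.\ Press, 2003.

\bibitem{DLP} G.~Deschamps, E.~Loubeau, R.~Pantilie, Harmonic maps and twistorial structures, arXiv:1804.05423.

\bibitem{ES} J.~Eells, S.~Salamon, Twistorial construction of harmonic maps of surfaces into four-manifolds, \emph{Ann.\ Scuola Norm.\ Sup.\ Pisa Cl.\ Sci.\ (4)} \textbf{12} (1985), 589--640.

\bibitem{GS} V.~Guillemin, S.~Sternberg, \emph{Geometric asymptotics}, Math.\ Surveys 14, Amer.\ Math.\ Soc., 1977.

\bibitem{LeB1} C.~LeBrun, Spaces of complex null geodesics in complex-Riemannian geometry, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{278} (1983), 209--231.

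\bibitem{LeB2} C.~LeBrun, Twistor CR manifolds and three-dimensional conformal geometry, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{284} (1984), 601--616.

\bibitem{LP1} E.~Loubeau, R.~Pantilie, Harmonic morphisms between Weyl spaces and twistorial maps, \emph{Comm.\ Anal.\ Geom.} \textbf{14} (2006), 847--881.

\bibitem{LP2} E.~Loubeau, R.~Pantilie, Harmonic morphisms between Weyl spaces and twistorial maps II, \emph{Ann.\ Inst.\ Fourier (Grenoble)} \textbf{60} (2010), 433--453. (The numbering used here is that of arXiv:math/0610676.)

\bibitem{Pan1} R.~Pantilie, On a class of twistorial maps, \emph{Differential Geom.\ Appl.} \textbf{26} (2008), 366--376.

\bibitem{Pan2} R.~Pantilie, (Pluri)harmonic morphisms and the Penrose--Ward transform, arXiv:1502.06420.

\bibitem{PW} R.~Pantilie, J.~C.~Wood, Twistorial harmonic morphisms with one-dimensional fibres on self-dual four-manifolds, \emph{Q.\ J.\ Math.} \textbf{57} (2006), 105--132.

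\bibitem{Raw} J.~H.~Rawnsley, $f$-structures, $f$-twistor spaces and harmonic maps, \emph{Geometry Seminar ``Luigi Bianchi'' II}, Lecture Notes in Math.\ 1164, Springer, 1985, 85--159.

\bibitem{Rie} O.~Riedler, Harmonic morphisms and minimal submanifolds, arXiv:2603.01995.

\bibitem{Sim} B.~A.~Sim\~oes, Twistorial constructions of harmonic morphisms and Jacobi fields, arXiv:1003.5644.

\end{thebibliography}

\end{document}
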